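\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\tikzset{vertex/.style={circle,draw,fill=black,inner sep=0pt,minimum size=4pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\link}{link}
\newcommand{\Sp}{\mathrm{Sp}}

\title{A Short Classification of\\ Manifold Matching Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matchings of a graph are the faces of a simplicial complex, its matching
complex. Bayer, Goeckner and Jeli\'c Milutinovi\'c determined the graphs for
which this complex is a homology manifold, with or without boundary, and the
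manifolds that result. We give a short proof of their whole classification.
It rests on an exchange lemma that moves an uncovered vertex of a maximal
matching along any path of length two.
\end{abstract}

\section{Introduction}

The sets of pairwise disjoint edges of a graph $G$ form a simplicial complex
$M(G)$, called the matching complex of $G$. Much of the work on these
complexes starts from a family of graphs and asks for the topology.
Bj\"orner, et al.~\cite{BLVZ} give connectivity bounds for complete and
complete bipartite graphs. Ziegler~\cite{Ziegler} studies shellability in the
complete bipartite case, and Marietti and Testa~\cite{MT} treat forests. For
surveys, see Wachs~\cite{Wachs} and Jonsson~\cite{Jonsson}.

Bayer, Goeckner and Jeli\'c Milutinovi\'c~\cite{BGJ} start from the topology
instead, and find all graphs $G$ for which $M(G)$ is a homology manifold.
They list the possible links of a vertex and rebuild $G$ around each one. This
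takes separate case analyses for 2-spheres, closed surfaces, surfaces with
boundary, and higher dimensional manifolds without and with boundary.
Nikseresht~\cite{Nik} gives a short independent classification of Gorenstein
matching complexes, which covers the spheres. He shows that in this case a
maximum matching of a connected graph misses at most one vertex, and then
examines that vertex together with three edges of the matching. His argument
needs the 1-dimensional links to be cycles, which fails along a boundary.
Goeckner, et al.~\cite{GHJR} classify the larger class of 2-dimensional
Buchsbaum matching complexes by a further case analysis.

We prove the full theorem of~\cite{BGJ} by one argument that does not
distinguish boundary faces from interior faces. It extends Nikseresht's plan
to all manifolds. The new ingredient is Lemma~\ref{hole}, from which it follows
that a connected graph whose matching complex is a $d$-manifold has exactly
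$2d+3$ vertices and no triangle, with three small exceptions. Surfaces, the
longest part of~\cite{BGJ}, thereby come down to triangle-free graphs on seven
vertices. We assume only standard facts of piecewise linear topology, including
the classification of compact surfaces.

Section~\ref{prelim} contains the definitions, the constructions of spheres
and balls, and the exchange lemma. In Section~\ref{low}, we treat connected
graphs with matching complexes of dimension at most two. Here the torus, the
torus with a disk removed, the annulus and the M\"obius strip appear. In
Section~\ref{all}, we show that each higher dimension contributes just one
connected graph, and we state and prove the classification
(Theorem~\ref{main}).

\section{Preliminaries}\label{prelim}

\subsection{Links and joins of matching complexes}

Graphs are finite and simple, have at least one edge, and have no isolated
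vertices. The path $P_n$ and the cycle $C_n$ have $n$ vertices. We write $ab$
for the edge with ends $a$ and $b$, $G\sqcup H$ for a disjoint union, and $nG$
for the disjoint union of $n$ copies of $G$.

\begin{definition}
A \emph{matching} is a set of pairwise disjoint edges; it \emph{covers} the
ends of those edges. The \emph{matching complex} $M(G)$ has the matchings of
$G$ as its faces. The largest size of a matching is denoted $\nu(G)$, or simply
$\nu$, so that $\dim M(G)=\nu-1$.
\end{definition}

The \emph{link} of a face $\sigma$ consists of the faces $\tau$ disjoint from
$\sigma$ for which $\sigma\cup\tau$ is a face. The link of a maximal matching
is $\{\varnothing\}$, the $(-1)$-sphere. For any other matching $\sigma$, let
$G_\sigma$ be the graph formed by the edges of $G$ that have no end covered by
$\sigma$. Its vertices are just the ends of those edges. We abbreviate
$G_{\{e\}}$ to $G_e$. With $\ast$ denoting the join, the definitions give
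\begin{gather}
\link_{M(G)}\sigma=M(G_\sigma),\label{linkeq}\\
M(G\sqcup H)=M(G)\ast M(H),\label{joineq}\\
M(G)=M(G-e)\cup\bigl(e\ast M(G_e)\bigr).\label{coneeq}
\end{gather}
Equation~\eqref{coneeq} says that adding an edge $e$ to a graph attaches a cone
to the matching complex, along the link of $e$.

\subsection{Manifolds}

Homology is reduced, with coefficients in an arbitrary fixed field.

\begin{definition}
A simplicial complex of dimension $d\ge1$ is a \emph{homology manifold without
boundary} if the link of each nonempty face $\sigma$ has the homology of
$S^{d-|\sigma|}$. In a \emph{homology manifold with boundary} these links may
also be acyclic, and the faces with acyclic links, together with
$\varnothing$, must form a homology manifold of dimension $d-1$.
\end{definition}

The complex $M(G)$ has dimension zero exactly when the edges of $G$ pairwise
meet, that is, when $G$ is a star or a triangle. As in~\cite{BGJ}, the only
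0-dimensional complexes that we count as manifolds are one point (a ball) and
two points (a sphere).

We need only the condition on links, so we give it a name.

\begin{definition}
A graph $G$ is \emph{admissible} if the link of each nonempty matching $\sigma$
is acyclic or has the homology of $S^{\nu-|\sigma|-1}$, and, in case $\nu=1$,
$G$ has at most two edges.
\end{definition}

\begin{lemma}\label{rules}
An admissible graph $G$ has the following properties.
\begin{enumerate}
\item[\textup{(A)}] Every maximal matching has $\nu$ edges.
\item[\textup{(B)}] If $\sigma$ is a matching with $\nu-1$ edges, then
$G_\sigma$ has at most two edges.
\item[\textup{(C)}] If $\sigma$ is a matching with $0<|\sigma|<\nu$, then
$G_\sigma$ is admissible, $\nu(G_\sigma)=\nu-|\sigma|$, and $M(G_\sigma)$ has
no homology below its top dimension.
\item[\textup{(D)}] If $\nu\ge3$, $\sigma$ is a matching with $\nu-2$ edges,
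and $G_\sigma$ has at most four vertices, then $G_\sigma=2P_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link of a maximal matching $\sigma$ has nonzero homology in degree $-1$,
so $|\sigma|=\nu$. This is (A). Property (B) holds by definition if $\nu=1$.
Otherwise, by \eqref{linkeq}, $M(G_\sigma)$ is a set of points that is acyclic
or has the homology of $S^0$, so there are at most two points. Property (C)
follows from (A), (B) and \eqref{linkeq}, since the link of $\tau$ in
$M(G_\sigma)$ is the link of $\sigma\cup\tau$ in $M(G)$.

In (D), the complex $M(G_\sigma)$ is 1-dimensional and connected, by (C). Take
disjoint edges $e,f$ of $G_\sigma$. Any other edge on their four ends meets
both, so the segment $\{e,f\}$ is a component of $M(G_\sigma)$. It is therefore
all of $M(G_\sigma)$.
\end{proof}

A \emph{combinatorial} ball, sphere or manifold is a simplicial complex that
is a PL ball, sphere or manifold. A combinatorial manifold is a homology
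manifold over every field, with the same boundary. To recognize our examples we
use two standard facts; see \cite[Chapters 2 and 3]{RS}.

\begin{proposition}\label{PL}\leavevmode
\begin{enumerate}
\item A join of combinatorial spheres and balls is a combinatorial sphere if
all factors are spheres, and is a combinatorial ball otherwise.
\item Let $\Delta$ be a combinatorial $d$-manifold, $d\ge1$, let $B$ be a
subcomplex of its boundary that is a combinatorial $(d-1)$-ball, and let $v$ be
a new vertex. Then $\Delta\cup(v\ast B)$ is a combinatorial manifold PL
homeomorphic to $\Delta$. Its boundary is that of $\Delta$ with $B$ replaced by
$v\ast\partial B$.
\end{enumerate}
\end{proposition}

The following graphs and their names come from~\cite{BGJ}. The \emph{spider}
$\Sp_k$, $k\ge2$, consists of $k$ disjoint \emph{outer} edges and a
\emph{center} adjacent to one end of each. The \emph{banner} $\Gamma$ is
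$K_{3,2}$ with one edge deleted. Deleting two disjoint edges from $K_{3,2}$
leaves $P_5=\Sp_2$. The \emph{basic sphere graphs} and the \emph{basic ball
graphs} are the members of
\[
\mathcal{SG}=\{P_3,C_5,K_{3,2}\}\qquad\text{and}\qquad
\mathcal{BG}=\{P_2,\Gamma,\Sp_2,\Sp_3,\ldots\},
\]
respectively.

\begin{proposition}\label{basic}
If every component of $G$ is basic, then $M(G)$ is a combinatorial sphere when
all components lie in $\mathcal{SG}$, and a combinatorial ball otherwise.
\end{proposition}

\begin{proof}
By \eqref{joineq} and Proposition~\ref{PL}(1), it is enough to treat one basic
graph. The matching complexes of $P_2$, $P_3$, $C_5$ and $K_{3,2}$ are a point,
two points, a pentagon and a hexagon. Deleting a vertex of the hexagon shows
that $M(\Gamma)$ is a path. The outer edges of $\Sp_k$ span a $(k-1)$-simplex,
and by \eqref{coneeq} each of the other $k$ edges attaches a cone along a
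different $(k-2)$-face of it. So $M(\Sp_k)$ is a ball by
Proposition~\ref{PL}(2).
\end{proof}

\subsection{Uncovered vertices}

Let $F$ be a maximal matching of an admissible graph. A vertex not covered by
$F$ is a \emph{hole} of $F$. No two holes are adjacent. Applying (B) to
$F\setminus\{e\}$ gives:
\begin{equation}\label{one}
\text{for each $e\in F$, at most one edge joins an end of $e$ to a hole.}
\end{equation}
In particular two holes have no common neighbor, so they are at distance at
least three.

\begin{lemma}[Exchange Lemma]\label{hole}
Let $F$ be a maximal matching of an admissible graph, with set of holes $U$.
If $u,a,c$ is a path and $u\in U$, then some maximal matching has set of holes
$(U\setminus\{u\})\cup\{c\}$.
\end{lemma}

\begin{proof}
Both $a$ and $c$ are covered, being within distance two of $u$. If $ac\in F$,
replace it by $ua$. Otherwise $F$ contains distinct edges $ab$ and $cd$.
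Replacing these two by $ac$ gives a matching with $\nu-1$ edges. By (A) it can
be extended by an edge $g$, whose ends lie in $U\cup\{b,d\}$. No edge lies
within $U$, and \eqref{one}, with the edge $ua$, shows that $b$ has no neighbor
in $U$. So $g=bd$, or $g=dw$ with $w\in U$.

If $g=bd$, replace $ab$ and $cd$ in $F$ by $ua$ and $bd$. If $g=dw$, replace
$cd$ in $F$ by $dw$. The holes become $(U\setminus\{w\})\cup\{c\}$. Since $u$
and $c$ have a common neighbor, they are not both holes, and so $w=u$.
\end{proof}

The next proof begins by choosing two holes as close together as possible, a
device taken from the usual proof of the Tutte--Berge formula
\cite[Chapter~24]{Schrijver}. Its second paragraph is an easy special case of
the work of Sumner~\cite{Sumner}. For surfaces with boundary, the absence of
triangles is also noted in~\cite{BGJ}.

\begin{proposition}\label{order}
Let $G$ be a connected admissible graph other than $P_2$, $C_4$ and $K_4$. Then
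$G$ has exactly $2\nu+1$ vertices and contains no triangle.
\end{proposition}

\begin{proof}
Suppose that $G$ has more than $2\nu+1$ vertices. Over all maximal matchings
and all pairs of distinct holes $u,v$, minimize the distance from $u$ to $v$.
This distance is at least three. Lemma~\ref{hole} moves $u$ two steps along a
shortest path to $v$ and keeps $v$ a hole, contradicting minimality.

Suppose that $G$ has $2\nu$ vertices. If $\nu=1$, then $G=P_2$. If $\nu=2$,
then by (A) $G$ is a connected union of perfect matchings of $K_4$, so it is
$C_4$ or $K_4$. If $\nu\ge3$, take a perfect matching $F$. For distinct
$e,f\in F$, property (D) with $\sigma=F\setminus\{e,f\}$ shows that no edge
joins $e$ to $f$, so $G$ is not connected. Hence $G$ has $2\nu+1$ vertices, and
each maximal matching has exactly one hole.

Finally, suppose that $G$ contains a triangle. Move the hole along a shortest
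path to the triangle, two steps at a time, until it is on the triangle or
adjacent to it. In the latter case one more move puts it on the triangle. So
we have a maximal matching $F$ and a triangle $u,a,c$ in which $u$ is the hole.
By \eqref{one}, $ac\notin F$, so $F$ contains distinct edges $ab$ and $cd$.
Again by \eqref{one}, neither $b$ nor $d$ is adjacent to $u$. Replace $ab$ and
$cd$ by $ac$, and extend using (A). The added edge can only be $bd$. Now $u$ is
a hole adjacent to both ends of the matching edge $ac$,
contradicting~\eqref{one}.
\end{proof}

\section{Low-dimensional manifolds}\label{low}

This section settles the following question.
\begin{quote}
Which connected admissible graphs have matching complexes of dimension at most
two?
\end{quote}
We first describe the examples. The nine graphs below, shown in
Figure~\ref{nine}, are those found in~\cite{BGJ}, arranged in three families.
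\begin{itemize}
\item $T_0$ is $K_{4,3}$, with parts $\{1,2,3,4\}$ and $\{a,b,c\}$. Deleting
$a1$, $b2$, $c3$ in turn gives $T_1$, $T_2$, $T_3$.
\item $Q$ is the union of the 4-cycles $a,1,c,2$ and $b,3,c,4$.
\item $R_0$ is the 7-cycle $0,1,x,y,2,3,4$. Adding the edges $12$, $x3$, $y4$
in turn gives $R_1$, $R_2$, $R_3$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\foreach \n/\p in {1/0,2/1,3/2,4/3}
  \node[vertex,label=above:{$\n$}] (t\n) at (\p,1.6) {};
\foreach \n/\p in {a/0.5,b/1.5,c/2.5}
  \node[vertex,label=below:{$\n$}] (t\n) at (\p,0) {};
\foreach \p/\q in {a/2,a/3,a/4,b/1,b/3,b/4,c/1,c/2,c/4}
  \draw (t\p)--(t\q);
\draw[dashed] (ta)--(t1) (tb)--(t2) (tc)--(t3);
\node at (1.5,-1.1) {$T_j$};
\end{scope}
\begin{scope}[xshift=4.3cm]
\node[vertex,label=left:{$a$}] (qa) at (0,.8) {};
\node[vertex,label=above:{$1$}] (q1) at (.8,1.6) {};
\node[vertex,label=below:{$2$}] (q2) at (.8,0) {};
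\node[vertex,label=above:{$c$}] (qc) at (1.6,.8) {};
\node[vertex,label=above:{$3$}] (q3) at (2.4,1.6) {};
\node[vertex,label=below:{$4$}] (q4) at (2.4,0) {};
\node[vertex,label=right:{$b$}] (qb) at (3.2,.8) {};
\draw (qc)--(q1)--(qa)--(q2)--(qc)--(q3)--(qb)--(q4)--(qc);
\node at (1.6,-1.1) {$Q$};
\end{scope}
\begin{scope}[xshift=10.2cm,yshift=.8cm]
\foreach \n/\p in {0/90,1/141,x/193,y/244,2/296,3/347,4/39}
  \node[vertex,label=\p:{$\n$}] (r\n) at (\p:1.05) {};
\draw (r0)--(r1)--(rx)--(ry)--(r2)--(r3)--(r4)--(r0);
\draw[dashed] (r1)--(r2) (rx)--(r3) (ry)--(r4);
\node at (0,-1.9) {$R_j$};
\end{scope}
\end{tikzpicture}
\caption{The graph $T_j$ lacks $j$ of the dashed edges, and $R_j$ has $j$ of
them.\label{nine}}
\end{figure}

\begin{proposition}\label{surfaces}
The complex $M(T_0)$ is a torus, and $M(T_j)$ is a torus with an open disk
removed for $1\le j\le3$. The complex $M(Q)$ is an annulus, and $M(R_j)$ is a
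M\"obius strip for $0\le j\le3$.
\end{proposition}

\begin{proof}
\textbf{The graphs $T_j$.} For every edge $e$, the graph $(T_j)_e$ is $K_{3,2}$
with a matching deleted, so the link of $e$ is a hexagon or a path. Thus
$M(T_j)$ is a surface, and it is closed when $j=0$.

That $M(T_0)$ is a torus is known from~\cite{BLVZ}; we include the check. Its
2-faces $\{ap,bq,cr\}$ correspond to the permutations $(p,q,r,s)$ of
$\{1,2,3,4\}$. Two of them share a 1-face exactly when the permutations differ
by exchanging the last entry with another. These exchanges generate the
symmetric group, so the surface is connected. They reverse the sign, so
multiplying each ordered face $[ap,bq,cr]$ by the sign of its permutation
orients the surface. The Euler characteristic is $12-36+24=0$.

Passing to $M(T_1)$ removes the open star of a vertex, an open disk. For
$j=1,2$, equation \eqref{coneeq} obtains $M(T_j)$ from $M(T_{j+1})$ by
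attaching a cone along a path, namely $M(\Gamma)$ or $M(P_5)$. This path lies
in the boundary of $M(T_{j+1})$, because no 1-face of $M(T_j)$ is in three
2-faces. By Proposition~\ref{PL}(2), the three surfaces are homeomorphic.

\textbf{The graph $Q$.} Here $Q_e=P_2\sqcup P_3$ if $e$ contains $c$, and
$Q_e=\Gamma$ otherwise, so all vertex links are paths. The surface $M(Q)$ is
connected, as each vertex is on or adjacent to the cycle $a1,b3,a2,b4$. Its
Euler characteristic is $8-16+8=0$, and its boundary consists of the two cycles
$c1,b3,c2,b4$ and $c3,a1,c4,a2$. So it is an annulus.

\textbf{The graphs $R_j$.} The maximal matchings of $R_0$ are the triples of
consecutive terms of the cyclic sequence $01,xy,23,40,x1,y2,34$. They form a
closed strip of seven triangles with a single boundary cycle, a M\"obius strip.
The table lists, for each added edge, the path that is its link and the
resulting boundary cycle.
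\[
\begin{array}{c|c|l|l}
\text{Graph}&\text{New edge}&\text{Link}&\text{Boundary cycle}\\ \hline
R_0& & &01,\,23,\,x1,\,34,\,xy,\,40,\,y2\\
R_1&12&34,\,xy,\,40&01,\,23,\,x1,\,34,\,12,\,40,\,y2\\
R_2&x3&12,\,40,\,y2,\,01&01,\,23,\,x1,\,34,\,12,\,x3\\
R_3&y4&12,\,x3,\,01,\,23,\,x1&x1,\,34,\,12,\,y4
\end{array}
\]
Each link is an arc of the boundary cycle in the row above it. By
\eqref{coneeq} and Proposition~\ref{PL}(2), all four complexes are M\"obius
strips.
\end{proof}

We call these nine graphs, along with $C_4$ and $K_4$, \emph{exceptional}. The
complexes $M(C_4)$ and $M(K_4)$ consist of two and three disjoint segments, and
the nine surfaces have nonzero first homology over every field. Thus
\begin{equation}\label{exc}
\text{if $G$ is exceptional, $M(G)$ has homology below its top dimension.}
\end{equation}

We now show that nothing else occurs. Graphs satisfying (A) are called
\emph{equimatchable}; see Lesk, Plummer and Pulleyblank~\cite{LPP}. The argument
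in Case~I below is the one used by B\"uy\"uk\c{c}olak, G\"oz\"upek and
\"Ozkan~\cite{BGO} for triangle-free equimatchable graphs, specialized to seven
vertices.

\begin{theorem}\label{lowthm}
A connected admissible graph $G$ with $\nu\le3$ is basic or exceptional.
\end{theorem}

\begin{proof}
By Proposition~\ref{order}, we may assume that $G$ has $2\nu+1$ vertices and no
triangle. If $\nu=1$, then $G=P_3$. So let $\nu\in\{2,3\}$.

\textbf{Case I}. $G$ is not bipartite.

A shortest odd cycle has no chord and has length five or seven. If it contains
every vertex, then $G$ is $C_5$ or $R_0$. Otherwise $\nu=3$, and the vertices
are those of a chordless cycle $0,1,2,3,4$ (read modulo 5) and two more, $x$
and $y$. Let $X$ and $Y$ be the sets of neighbors of $x$ and of $y$ on the
cycle. Neither set contains two consecutive vertices, so each has at most two
elements, and we may assume $0\notin X\cup Y$. By (A) the matching $\{12,34\}$
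extends, so $xy$ is an edge. Hence $X\cap Y=\varnothing$.

If $i\in X$, match $x$ with $i$, and $i+2$ with $i+3$. The uncovered vertices
are $y$, $i-1$ and $i+1$, so by (A) one of $i\pm1$ is in $Y$. The same holds
with $X$ and $Y$ interchanged. Thus every element of
$X\cup Y\subseteq\{1,2,3,4\}$ is next to another, and $X\cup Y$ is nonempty
because $G$ is connected. So $X\cup Y$ consists of two, three or four
consecutive vertices, alternately in $X$ and in $Y$. Relabel so that they start
at $1$ and $1\in X$. Then $G$ is $R_1$, $R_2$ or $R_3$.

\textbf{Case II}. $G$ is bipartite.

Each part has at least $\nu$ vertices, so the parts are $V_1=\{a,b,\ldots\}$ of
size $\nu$ and $V_2=\{1,2,\ldots\}$ of size $\nu+1$. By (A), every matching
extends to one that covers $V_1$. Therefore
\begin{equation}\label{cover}
\text{a matching that covers all neighbors of $v\in V_1$ also covers $v$.}
\end{equation}
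It follows that each vertex of $V_1$ has degree at least two. Indeed, if $1$
were the only neighbor of $a$, then by connectivity $1$ would have another
neighbor $b$, and $\{b1\}$ would violate \eqref{cover}.

\textbf{Case II.1}. Each vertex of $V_1$ has at most one nonneighbor in $V_2$.

Suppose that $a$ and $b$ have the same nonneighbor $1$. Since $1$ is not
isolated, $V_1$ has a third vertex $c$, and $c$ has a neighbor other than $1$,
say $2$. Then $G_{c2}$ is the 4-cycle $a,3,b,4$, contradicting (D). So $G$ is
$K_{\nu+1,\nu}$ with a matching deleted, that is, $K_{3,2}$, $\Gamma$, $\Sp_2$
or some $T_j$.

\textbf{Case II.2}. Some vertex $a\in V_1$ has two nonneighbors in $V_2$.

Then $\nu=3$, and $a$ has exactly two neighbors, say $1$ and $2$. By
connectivity we may assume that $c2$ is an edge. By \eqref{cover} with $v=a$,
$b1$ is not an edge.

If $c1$ is an edge, then likewise $b2$ is not, so the neighbors of $b$ are $3$
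and $4$. Both $G_{b3}$ and $G_{b4}$ contain the 4-cycle $a,1,c,2$, so by (D)
each has a fifth vertex. This forces the edges $c4$ and $c3$, and $G=Q$.

If $c1$ is not an edge, the vertices of $G_{a2}$ are among $b,c,3,4$. By (D)
its edges are, say, $b3$ and $c4$. The second neighbor of $b$ must then be $2$,
and $G$ is $\Sp_3$ with center $2$.
\end{proof}

\section{Manifolds with and without boundary}\label{all}

One question about connected graphs remains.
\begin{quote}
Which connected admissible graphs have matching complexes of dimension three or
more?
\end{quote}
By (C) and \eqref{exc}, an exceptional graph is never $G_\sigma$ for an
admissible graph $G$ and a nonempty matching $\sigma$. This leaves only the
spiders.

\begin{theorem}\label{highthm}
A connected admissible graph $G$ with $\nu\ge4$ is the spider $\Sp_\nu$.
\end{theorem}

\begin{proof}
Let $F$ be a maximal matching. By Proposition~\ref{order} it has a single hole
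$u$. For $S\subseteq F$, let $G[S]$ be the subgraph induced on $u$ and the ends
of the edges in $S$. If $|S|=3$ and $G[S]$ is connected, then
$G[S]=G_{F\setminus S}$, which is basic by (C), \eqref{exc} and
Theorem~\ref{lowthm}. The only basic graph with $\nu=3$ is $\Sp_3$, so
\begin{equation}\label{three}
\text{if $|S|=3$ and $G[S]$ is connected, then $G[S]=\Sp_3$.}
\end{equation}

Since $G$ is connected, such an $S$ exists: start from $u$, and three times add
an edge of $F$ with an end adjacent to a vertex already chosen. Replace $S$ in
$F$ by the outer edges of the spider $G[S]$, so that the hole is now its
center. We keep the names $F$ and $u$; statement \eqref{three} holds for the new
matching as well. Choose a largest $S\subseteq F$ for which $G[S]$ is a spider
with center $u$. Then $|S|\ge3$.

Suppose that $S\ne F$. By connectivity there are $g\in F\setminus S$ and
$e\in S$ such that an end of $g$ is adjacent to $u$ or to an end of $e$. For
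each $f\in S\setminus\{e\}$, the graph $G[\{e,f,g\}]$ is connected, hence a
spider by \eqref{three}. It contains the five-vertex path $G[\{e,f\}]$, whose
middle vertex is $u$. In a spider the middle vertex of any five-vertex path is
the center, so the center is $u$ and the outer edges are $e,f,g$. Thus exactly
one edge joins $g$ to $u$, and none joins $g$ to $e$ or to $f$. As $f$ was
arbitrary, $G[S\cup\{g\}]$ is a spider with center $u$, contradicting the choice
of $S$. So $S=F$ and $G=\Sp_\nu$.
\end{proof}

We can now prove the classification.

\begin{theorem}[Bayer, Goeckner and Jeli\'c Milutinovi\'c~\cite{BGJ}]\label{main}
Let $G$ be a graph.
\begin{enumerate}
\item $M(G)$ is a homology manifold without boundary if and only if one of the
following holds.
\begin{enumerate}
\item Every component of $G$ is $P_3$, $C_5$ or $K_{3,2}$. Then $M(G)$ is a
combinatorial sphere.
\item $G=K_{4,3}$. Then $M(G)$ is a torus.
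\end{enumerate}
\item $M(G)$ is a homology manifold with boundary if and only if one of the
following holds.
\begin{enumerate}
\item Every component of $G$ is basic, and at least one is $P_2$, $\Gamma$ or a
spider. Then $M(G)$ is a combinatorial ball.
\item $G$ is $C_4$ or $K_4$. Then $M(G)$ is two or three disjoint segments.
\item $G=Q$. Then $M(G)$ is an annulus.
\item $G$ is $R_0$, $R_1$, $R_2$ or $R_3$. Then $M(G)$ is a M\"obius strip.
\item $G$ is $T_1$, $T_2$ or $T_3$. Then $M(G)$ is a torus with an open disk
removed.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The graphs listed are the exceptional graphs and the disjoint unions of basic
graphs. Their complexes were identified in Propositions~\ref{basic}
and~\ref{surfaces} and just before \eqref{exc}.

Conversely, let $M(G)$ be a homology manifold, with or without boundary, so that
$G$ is admissible. If $G$ is connected, it is basic or exceptional by
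Theorems~\ref{lowthm} and~\ref{highthm}. Otherwise let $H$ be any component of
$G$, and let $\sigma$ be a maximal matching of the union of the other
components. Then $\sigma$ is nonempty and $H=G_\sigma$. By (C) and \eqref{exc},
$H$ is admissible and not exceptional. By the same two theorems, $H$ is basic.
\end{proof}

In 1(a) and 2(a) the dimension is $\nu(G)-1$, where a component $P_2$ or $P_3$
contributes $1$ to $\nu(G)$, a component $C_5$, $K_{3,2}$ or $\Gamma$
contributes $2$, and a component $\Sp_k$ contributes $k$. The theorem shows that
the answer does not depend on the field, that every manifold on the list is
combinatorial, and that from dimension three on there are only spheres and
balls.

\section{Further areas of research}

Lemma~\ref{hole} and the bound of $2\nu+1$ on the number of vertices use only
(A) and (B). They therefore apply to every connected graph whose matching
complex is pure and has each face of codimension one in at most two maximal
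faces. This class is larger than the one treated here, since it contains
$K_{\nu+1,\nu}$ for every $\nu$. The lemma may be a useful first step toward
classifying the matching complexes that are pseudomanifolds with boundary.

For Buchsbaum complexes, proposed in~\cite{BGJ} and treated in dimension two
in~\cite{GHJR}, property (B) fails, and the graphs $K_{n,2}$ show that the
number of holes is unbounded. It would be interesting to find a version of the
exchange lemma in that setting.

\begin{thebibliography}{99}

\bibitem{BGJ} M. Bayer, B. Goeckner and M. Jeli\'c Milutinovi\'c, Manifold
matching complexes, \emph{Mathematika} 66 (2020), 973--1002; arXiv:1906.03328.

\bibitem{BLVZ} A. Bj\"orner, L. Lov\'asz, S. T. Vre\'cica and R. T.
\v{Z}ivaljevi\'c, Chessboard complexes and matching complexes, \emph{J. London
Math. Soc.} (2) 49 (1994), 25--39.

\bibitem{BGO} Y. B\"uy\"uk\c{c}olak, D. G\"oz\"upek and S. \"Ozkan,
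Triangle-free equimatchable graphs, arXiv:1807.09520.

\bibitem{GHJR} B. Goeckner, F. Herr, L. Jones II and R. Rowlands, A
characterization of two-dimensional Buchsbaum matching complexes,
\emph{Electron. J. Combin.} 30(1) (2023), Paper 1.36.

\bibitem{Jonsson} J. Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture
Notes in Mathematics 1928, Springer, 2008.

\bibitem{LPP} M. Lesk, M. D. Plummer and W. R. Pulleyblank, Equi-matchable
graphs, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984,
239--254.

\bibitem{MT} M. Marietti and D. Testa, A uniform approach to complexes arising
from forests, \emph{Electron. J. Combin.} 15 (2008), Paper R101.

\bibitem{Nik} A. Nikseresht, Gorenstein and Cohen-Macaulay matching complexes,
arXiv:2106.13993.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra
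and Efficiency}, Springer, 2003.

\bibitem{Sumner} D. P. Sumner, Randomly matchable graphs, \emph{J. Graph
Theory} 3 (1979), 183--186.

\bibitem{Wachs} M. L. Wachs, Topology of matching, chessboard, and general
bounded degree graph complexes, \emph{Algebra Universalis} 49 (2003), 345--385.

\bibitem{Ziegler} G. M. Ziegler, Shellability of chessboard complexes,
\emph{Israel J. Math.} 87 (1994), 97--110.

\end{thebibliography}
\end{document}
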